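\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short proof of spectral instability of the peaked wave]{A short proof of spectral instability \\ of the peaked periodic wave \\ in the reduced Ostrovsky equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geyer and Pelinovsky proved that the linearization of the quadratic or cubic reduced Ostrovsky equation at its peaked periodic wave has a closed vertical strip as its spectrum. We prove this theorem, for both equations at once, by two integrations by parts. Inside the strip, an explicit function is orthogonal to the range of the resolvent problem. Outside the strip, the energy identity gives invertibility. No truncation, change of coordinates, or compactness is involved. The same two identities also separate the residual spectrum from the continuous spectrum.
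\end{abstract}

\maketitle

\section{Introduction}

Long waves in a rotating fluid are described, in the absence of high-frequency dispersion, by the equations
\begin{equation}
\label{eq-redOst}
u_t + u^p u_x = \partial_x^{-1} u, \qquad p \in \{1,2\}.
\end{equation}
The case $p=1$ is the reduced Ostrovsky equation \cite{Ostrov}, and $p=2$ is its modified version. We work in the space $\dot L^2_{\rm per}$ of complex-valued, square integrable, $2\pi$-periodic functions with zero mean, on which $\partial_x^{-1}$ is the bounded operator that selects the primitive with zero mean. We write $\langle f,g\rangle = \int_{-\pi}^{\pi} f \bar g\,dz$ and $\|f\|^2 = \langle f,f\rangle$.

A traveling wave $u = U(z)$, $z = x-ct$, of \eqref{eq-redOst} solves
\begin{equation}
\label{ODE}
(c-U^p)\,U' + \partial_z^{-1} U = 0.
\end{equation}
The branch of smooth $2\pi$-periodic solutions ends at a peaked wave $U_*$ with speed $c_*$, see \cite{Ostrov,Nik,GP17}. On $[-\pi,\pi]$ it is given by
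\begin{equation}
\label{eq-peaked}
\begin{aligned}
p=1: &\qquad U_*(z) = \tfrac{1}{18}(3z^2-\pi^2), & c_* &= \tfrac{\pi^2}{9},\\
p=2: &\qquad U_*(z) = \tfrac{1}{\sqrt 2}\left(|z|-\tfrac{\pi}{2}\right), & c_* &= \tfrac{\pi^2}{8}.
\end{aligned}
\end{equation}

The smooth waves are spectrally stable under co-periodic perturbations \cite{GP17,HSS}, but the peaked wave is not. For $p=1$, Geyer and Pelinovsky obtained exponential growth in the linearized equation from characteristics and energy estimates \cite{GP19}. In \cite{GP20} they showed, for both values of $p$, that the spectrum of the linearized operator $A$ is a closed vertical strip. Their proof first finds all eigenvalues of $A$. It then drops the nonlocal term, transfers the truncated operator to the real line, and estimates its resolvent from an integral formula. Finally, it restores the nonlocal term by a theorem on compact perturbations. Lafortune and Pelinovsky \cite{LP22} adapted this scheme to peakons of the $b$-family, where they bounded solutions of the truncated resolvent equation by an energy estimate. Natali, Pelinovsky, and Wang \cite{NPW} studied a model of Hunter--Saxton type, in which the open strip consists of eigenvalues of the full operator. That shortcut is not available for \eqref{eq-redOst}, since $A$ has no nonzero eigenvalue.

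The purpose of this paper is to give {\em a direct proof of the main result of \cite{GP20}, in which the nonlocal term is kept throughout}. In terms of the primitive of the perturbation, $A-\lambda I$ is a second-order differential expression that annihilates a polynomial $q$ and has an elementary integrating factor $E$. By the classical Lagrange identity, $qE$ annihilates the range of $A-\lambda I$ whenever $E$ is square integrable, and this condition describes the open strip. Outside the closed strip we use the energy identity, to which the nonlocal term contributes nothing.

Several ingredients have appeared before. The derivative $q'$ is the closed-form solution found in the eigenvalue analysis of \cite{GP20}. Up to a change of variables, $E$ is the adjoint eigenfunction of the {\em truncated} operator noted in a remark there. Energy estimates are used in \cite{GP19,LP22}, and the boundary of the strip is obtained from closedness of the spectrum as in \cite{NPW}. What we add is the observation that the product $qE$ solves the adjoint problem for the {\em full} operator. No result from these papers is used in the proofs.

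Section \ref{sec-main} contains the statements. The spectrum is located in Section \ref{sec-proof}. Section \ref{sec-parts}, which is not needed for this, divides it into its point, residual, and continuous parts.

\section{Main results}
\label{sec-main}

Set $m \coloneqq c_* - U_*^p$, which is a Lipschitz periodic function. In the frame of the peaked wave, the linearization of \eqref{eq-redOst} is $v_t = Av$, where
\begin{equation}
\label{eq-A}
Av \coloneqq (mv)' + \partial_z^{-1} v, \qquad
\dom(A) \coloneqq \big\{ v \in \dot L^2_{\rm per} : \; (mv)' \in \dot L^2_{\rm per} \big\}.
\end{equation}
The derivative is taken in the sense of periodic distributions, so the condition in $\dom(A)$ says that $mv \in H^1_{\rm per}$. The operator $A$ is closed, because $v \mapsto (mv)'$ is continuous from $\dot L^2_{\rm per}$ into distributions and $\partial_z^{-1}$ is bounded.

\begin{definition}
The resolvent set $\rho(A)$ consists of those $\lambda \in \C$ for which $A-\lambda I : \dom(A) \to \dot L^2_{\rm per}$ is bijective with bounded inverse, and $\sigma(A) \coloneqq \C \setminus \rho(A)$. We call $U_*$ spectrally unstable if $\sigma(A) \not\subset i\R$.
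\end{definition}

The following statement combines the two main theorems of \cite{GP20}.

\begin{theorem}
\label{thm-main}
Let $\kappa = \frac{\pi}{6}$ if $p=1$ and $\kappa = \frac{\pi}{4}$ if $p=2$. The operator \eqref{eq-A} at the wave \eqref{eq-peaked} has the spectrum
\begin{equation}
\label{spectrum}
\sigma(A) = \{ \lambda \in \C : \; |\Real \lambda| \leq \kappa \}.
\end{equation}
In particular, $U_*$ is spectrally unstable for both $p=1$ and $p=2$.
\end{theorem}

Let $\sigma_{\rm p}(A)$ be the set of eigenvalues. We assign any other $\lambda \in \sigma(A)$ to the continuous spectrum $\sigma_{\rm c}(A)$ if $\ran(A-\lambda I)$ is dense, and to the residual spectrum $\sigma_{\rm r}(A)$ if it is not.

\begin{theorem}
\label{thm-parts}
In the setting of Theorem \ref{thm-main},
$$
\sigma_{\rm p}(A) = \{0\}, \qquad
\sigma_{\rm r}(A) = \{ \lambda \neq 0 : \; |\Real \lambda| < \kappa \}, \qquad
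\sigma_{\rm c}(A) = \{ \lambda : \; |\Real \lambda| = \kappa \}.
$$
\end{theorem}

\begin{remark}
The equality $\sigma_{\rm p}(A) = \{0\}$ is due to \cite{GP20}, where it is a step towards \eqref{spectrum}. The distinction between the other two parts was left open there.
\end{remark}

\section{Proof of Theorem \ref{thm-main}}
\label{sec-proof}

By a {\em cell} we mean an interval $J = (a,b)$ between consecutive peaks. One period consists of the cell $(-\pi,\pi)$ if $p=1$, and of the cells $(-\pi,0)$ and $(0,\pi)$ if $p=2$. By \eqref{eq-peaked}, $m = \frac16(\pi^2-z^2)$ in the first case and $m = \frac12 |z|(\pi-|z|)$ in the second. Hence, on every cell,
\begin{equation}
\label{eq-m}
m(z) = \frac{2\kappa}{b-a}\,(z-a)(b-z) \qquad \text{and} \qquad |m'(z)| < 2\kappa.
\end{equation}
If $v \in \dom(A)$, then $v = (mv)/m$ is locally absolutely continuous on each cell, so the product rule applies there.

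\subsection*{Step 1: Boundary terms at the peaks.}

\begin{lemma}
\label{lem-boundary}
Let $J$ be a cell. If $g \in L^1(J)$ and $(mg)' \in L^1(J)$, then $mg$ tends to zero at both ends of $J$, so that $\int_J (mg)'\,dz = 0$.
\end{lemma}

\begin{proof}
Since $(mg)'$ is integrable, $mg$ has a limit at each end. A nonzero limit would give $|g| \geq \varepsilon/m$ near that end for some $\varepsilon > 0$. This is impossible, because $1/m$ is not integrable there by \eqref{eq-m}.
\end{proof}

\begin{remark}
Taking $g=v$ shows that $\dom(A)$ does not change if $(mv)'$ is understood cell by cell.
\end{remark}

\subsection*{Step 2: Inside the strip.}

\begin{lemma}
\label{lem-inside}
If $|\Real \lambda| < \kappa$, then $\ran(A-\lambda I)$ is not dense in $\dot L^2_{\rm per}$.
\end{lemma}

\begin{proof}
On a cell $J = (a,b)$, define
$$
E(z) \coloneqq \left( \frac{b-z}{z-a} \right)^{\frac{\lambda}{2\kappa}}, \qquad
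q(z) \coloneqq
\begin{cases}
z^2 + 3\lambda z + 3\lambda^2 - \frac{\pi^2}{3}, & p=1,\\[2pt]
z - \frac{a+b}{2} + \lambda, & p=2.
\end{cases}
$$
Then $E \in L^2(J)$ because $|\Real \lambda| < \kappa$, and
\begin{equation}
\label{eq-Eq}
mE' = -\lambda E, \qquad (mq')' - \lambda q' + q = 0.
\end{equation}
The first equation follows from \eqref{eq-m}. For the second, note that $(mq')' = \frac{\pi^2}{3} - z^2 - \lambda z$ if $p=1$ and $(mq')' = \frac{a+b}{2} - z$ if $p=2$.

Let $v \in \dom(A)$ and $V = \partial_z^{-1} v$. The product rule and \eqref{eq-Eq} give the Lagrange identity
\begin{equation}
\label{eq-Lagrange}
\begin{aligned}
\big[ mE\,(qv - q'V) \big]' &= qE\,\big[ (mv)' - \lambda v \big] - EV\,\big[ (mq')' - \lambda q' \big] \\
&= qE\,(Av - \lambda v)
\end{aligned}
\end{equation}
on $J$. They also give $(mEq')' = -qE$. The functions $E(qv-q'V)$, $qE(Av-\lambda v)$, $Eq'$, and $qE$ are integrable on $J$ by the Cauchy--Schwarz inequality. Lemma \ref{lem-boundary} therefore yields
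$$
\int_J qE\,(Av-\lambda v)\,dz = 0 \qquad \text{and} \qquad \int_J qE\,dz = 0.
$$
Thus the function equal to $\overline{qE}$ on $J$ and to zero on the rest of the period is a nonzero element of $\dot L^2_{\rm per}$ orthogonal to $\ran(A-\lambda I)$.
\end{proof}

\subsection*{Step 3: Outside the strip.}

\begin{lemma}
\label{lem-outside}
If $|\Real \lambda| > \kappa$, then $\lambda \in \rho(A)$.
\end{lemma}

\begin{proof}
Let $v \in \dom(A)$ and $V = \partial_z^{-1} v$. On each cell,
$$
(m|v|^2)' = 2 \Real \big[ (mv)' \,\bar v \big] - m'|v|^2,
$$
and the integral of this expression vanishes by Lemma \ref{lem-boundary} with $g = |v|^2$. Moreover, $\Real \langle V,v\rangle = \frac12 \int_{-\pi}^{\pi} (|V|^2)'\,dz = 0$ by periodicity. Hence $\Real \langle Av,v\rangle = \frac12 \int_{-\pi}^{\pi} m'|v|^2\,dz$, and so
\begin{equation}
\label{eq-energy}
|\langle Av - \lambda v, v\rangle| \geq \int_{-\pi}^{\pi} \left( |\Real \lambda| - \tfrac12 |m'| \right) |v|^2\,dz \geq \left( |\Real \lambda| - \kappa \right) \|v\|^2.
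\end{equation}
It follows that $\|Av - \lambda v\| \geq (|\Real \lambda| - \kappa)\|v\|$. Since $A$ is closed, $A-\lambda I$ has closed range and a bounded inverse on that range.

It remains to see that the range is dense. Let $w \in \dot L^2_{\rm per}$ be orthogonal to it. Every smooth periodic $v$ with zero mean lies in $\dom(A)$, and $\langle Av-\lambda v,w\rangle = 0$ gives
$$
|\langle v', mw\rangle| = |\langle m'v + \partial_z^{-1} v - \lambda v, w\rangle| \leq C\|v\|
$$
with $C$ independent of $v$. Adding a constant to $v$ does not change $v'$ and does not decrease $\|v\|$, so $|\langle v', mw\rangle| \leq C\|v\|$ for all smooth periodic $v$. This means that $mw \in H^1_{\rm per}$, that is, $w \in \dom(A)$. But then $w$ is orthogonal to $Aw - \lambda w$, and \eqref{eq-energy} gives $w=0$.
\end{proof}

By Lemmas \ref{lem-inside} and \ref{lem-outside}, $\sigma(A)$ contains the open strip $|\Real \lambda| < \kappa$ and is contained in its closure. Since the spectrum is a closed set, \eqref{spectrum} follows, and Theorem \ref{thm-main} is proved. \qed

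\begin{remark}
The same proof gives \eqref{spectrum} for subharmonic perturbations, that is, for functions with zero mean and period $2\pi N$, $N \in \mathbb{N}$. Only the number of cells in a period changes.
\end{remark}

\section{Proof of Theorem \ref{thm-parts}}
\label{sec-parts}

\subsection*{Step 1: The boundary of the strip.}

Let $|\Real \lambda| = \kappa$. The first inequality in \eqref{eq-energy} still holds, and its weight is positive almost everywhere by \eqref{eq-m}. Hence $\langle Av-\lambda v,v\rangle = 0$ forces $v=0$, and $A - \lambda I$ is injective. The last paragraph of the proof of Lemma \ref{lem-outside} needs only this implication, so the range is dense. Since $\lambda \in \sigma(A)$ by Theorem \ref{thm-main}, we obtain $\lambda \in \sigma_{\rm c}(A)$.

\subsection*{Step 2: The interior of the strip.}

Differentiating \eqref{ODE} gives $U_*' \in \dom(A)$ and $AU_*' = 0$, so $0 \in \sigma_{\rm p}(A)$. By Lemma \ref{lem-inside}, it remains to show that the open strip contains no other eigenvalue.

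Let $|\Real \lambda| < \kappa$, $Av = \lambda v$, and $V = \partial_z^{-1} v$. On each cell $J$, the function $mE(qV' - q'V)$ is constant by \eqref{eq-Lagrange}, and the constant is zero by Lemma \ref{lem-boundary}. Thus $V$ and $q$ solve the same second-order equation in \eqref{eq-Eq} and have zero Wronskian. Hence $V = \gamma_J\, q$ on $J$ for some $\gamma_J \in \C$.

If $p=1$, then $v = \gamma\,(2z+3\lambda)$, and the zero mean of $v$ gives $\gamma\lambda = 0$. If $p=2$, then $v$ is constant on each cell, so $v = \gamma \sign(z)$ by the zero-mean condition. Continuity of $V$ at $z=0$ reads $\gamma(\lambda - \frac{\pi}{2}) = -\gamma(\lambda + \frac{\pi}{2})$, and again $\gamma\lambda = 0$. In both cases $v \neq 0$ implies $\lambda = 0$, which proves Theorem \ref{thm-parts}. \qed

\end{document}
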